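\documentclass[reprint,aps,prl]{revtex4-1}
\usepackage{amssymb,amsmath}
\begin{document}
\title{Finite ratchet current from an infinitesimal asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ratchet current of the dissipative kicked rotor need not decrease as the asymmetry $a$ of the potential is removed. For an open dense set of damping coefficients $\gamma$, including arbitrarily weak ones, there are intervals of large kick strength $K$ in which the stationary current tends, for vanishing thermal noise, to $v\,\mathrm{sgn}\,a$ for every small $a\neq0$. The speed $v$ does not depend on $a$ and exceeds one third of the ceiling $K/\gamma$ set by friction. The current is the same for all initial conditions and persists against a load. For almost every $\gamma$, a current of the same size is obtained with $|a|<4\gamma/K$.
\end{abstract}
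\maketitle

A ratchet turns unbiased driving into directed motion. It can do so only out of equilibrium, and only if every symmetry that reverses the velocity is broken \cite{reimann,denisov}. How strongly the symmetry must be broken is a separate question. The current is an odd function of the asymmetry parameter, so wherever the response is smooth a nearly symmetric device is a poor rectifier. This is the case for a symmetric, uniformly hyperbolic attractor, whose averages are differentiable in the parameters \cite{ruelle}.

The dissipative kicked rotor is a standard testing ground for this question. At strong asymmetry its large currents have been traced to transporting islands \cite{wang} and to stable periodic structures in parameter space \cite{celestino}, and their resistance to thermal noise has been examined \cite{carlo,manchein,dasilva}. These studies rest on simulation and on local stability analysis. Exact currents are known for piecewise linear models \cite{groeneveld,dana}. Rigorous work on noisy maps with large kicks has mainly addressed Lyapunov exponents, with noise strong enough to erase the sinks \cite{bxy,by}. We know of no theorem that determines the stationary current of the weakly damped rotor.

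Weak asymmetry was explored by Lopes \emph{et al.} \cite{lopes}. For $\gamma=2\times10^{-4}$ and $K\approx6.9$ they found numerically that $a=0.005$ gives large transient currents, because the left and right nonhyperbolic regions bifurcate at different values of $K$. They also found that the peaks fall considerably for smaller $a$, as symmetry suggests they should. In this letter we prove that, at suitable larger $K$ and in the limit of weak noise, the stationary current does not fall at all. It jumps at $a=0$ between two values of the largest possible order.

It is known that a small bias can select one of two coexisting attractors at weak noise \cite{dykman}, including mirror transporting ones \cite{speer}, and the large deviation method we use is that of Refs.~\cite{fw,kifer}. The difficulty is that the rotor may have infinitely many attractors, all of which must be shown to lose the competition. For this we combine an arithmetic choice of parameters with the quadratic rescaling near the critical lines \cite{duarte} and a stretching argument of anti-integrable type \cite{aubry}.

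We use the map of Ref.~\cite{lopes} in the angle $\theta=x+\pi/2$. With $b=1-\gamma\in(0,1)$ it reads
\begin{gather}
p_{j+1}=bp_j+g(\theta_j)+\sigma\zeta_j,\quad
\theta_{j+1}=\theta_j+p_{j+1},\label{map}\\
g(\theta)=K[\cos\theta+a(\cos2\theta-\phi)].\nonumber
\end{gather}
The $\zeta_j$ are independent standard Gaussian variables, and $Ka\phi$ is an optional constant load. The original map has $\sigma=\phi=0$. For $\sigma>0$ the two-step transition density is positive and continuous, and large momenta are damped. Hence there is a unique stationary measure $\varrho_\sigma$ on the cylinder, and from every initial condition $(\theta_j-\theta_0)/j$ converges almost surely \cite{meyn} to
\begin{equation}
J=\int p\,d\varrho_\sigma=\gamma^{-1}\!\int g\,d\varrho_\sigma .\label{J}
\end{equation}
Thus $|J|\le K(1+|a|)/\gamma$ without load. The reflection $(\theta,p,a)\mapsto(\pi-\theta,-p,-a)$ shows that $J$ is odd in $a$.

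\textbf{Theorem.} \emph{Let $K_0>0$ be arbitrary.}

\emph{(i) There is an open set of pairs $(\gamma,K)$ with $K>K_0$, whose projection on the $\gamma$ axis is dense in $(0,1)$, with the following property. For each pair there are $v>K/(3\gamma)$ and $a_0>0$ such that}
\begin{equation}
\lim_{\sigma\to0}J=v\,\mathrm{sgn}\,a
\quad\text{for }0<|a|<a_0,\ 0\le\phi\le\tfrac12 .
\end{equation}

\emph{(ii) Let $\phi=0$. For Lebesgue almost every $\gamma\in(0,1)$ there is a nonempty open set of pairs $(K,a)$, with $K>K_0$ and $|a|<4\gamma/K$, on which $\lim_{\sigma\to0}J$ exists and differs from $K/(3\gamma)$ by less than $5$.}

We write $\sigma\zeta_j=\eta_j/K$ and regard a finite sequence $\eta_j$ as a \emph{control}, with \emph{action} $\frac12\sum\eta_j^2$. An orbit is \emph{free} if $\eta=0$. Angles are lifted to the line, so that $p_j=\theta_j-\theta_{j-1}$. Throughout, $K$ is large, $|g-K\cos\theta|\le4$ and $K|a|\le4$.

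The current is carried by a period-3 orbit near the lines $\theta\in\pi\mathbb Z$, where the map loses hyperbolicity. Choose integers $k_0,k_2$ odd and $k_1$ even, and extend them with period three. Put $m_0=0$ and $m_j-m_{j-1}=k_j$. The signs $\epsilon_j=(-1)^{m_j}$ then repeat the word $(+,+,-)$. With $\theta_j=\pi m_j+u_j/K$, Eq.~(\ref{map}) becomes exactly
\begin{align}
(Lu)_j={}&\epsilon_j\big[\mu_j-K^2(1-\cos\tfrac{u_j}{K})\big]\nonumber\\
&-aK^2(1-\cos\tfrac{2u_j}{K})+\eta_j,\label{loc}\\
\mu_j={}&\epsilon_jK\big[g(\pi m_j)-\pi(k_{j+1}-bk_j)\big],\label{mu}
\end{align}
where $(Lu)_j=u_{j+1}-(1+b)u_j+bu_{j-1}$. A bounded $u$ corresponds to the velocity $v=\pi(k_0+k_1+k_2)/3$. Summing $\epsilon_j\mu_j$ over a period gives
\begin{equation}
v=\frac{K}{3\gamma}+\frac{Ka(1-\phi)}{\gamma}-\frac{\mu_0+\mu_1-\mu_2}{3\gamma K}.\label{v}
\end{equation}
We first treat $\Pi=(b,\mu_0,\mu_1,\mu_2,1/K,a)$ as independent parameters. Equation (\ref{loc}) is smooth in $\Pi$ up to $1/K=a=0$, where its right side is $\epsilon_j(\mu_j-u_j^2/2)+\eta_j$.

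This limit equation has an explicit bifurcation point. Take period-3 weights $(w_0,w_1,w_2)=(\tau,1,-\omega)$ with $\tau>0$ and $0<\omega<b$. They have the signs $\epsilon_j$ and a positive sum. Define $|w_j|u_j^*=(1+b)w_j-w_{j-1}-bw_{j+1}$, that is,
\begin{gather*}
u_0^*=1+b-\frac{b-\omega}{\tau},\qquad u_1^*=1+b+b\omega-\tau,\\
u_2^*=-1-b-\frac{1+b\tau}{\omega}.
\end{gather*}
Set $\mu_j^*=u_j^{*2}/2+\epsilon_j(Lu^*)_j$, so that $u^*$ is a free orbit at $\Pi^*=(b,\mu^*,0,0)$. Let $\xi=u-u^*$ and $X_j=w_{j-1}\xi_j-bw_j\xi_{j-1}$. Multiplying the limit equation for $\xi$ by $w_j$ gives
\begin{equation}
X_{j+1}-X_j=|w_j|\big(\mu_j-\mu_j^*-\tfrac12\xi_j^2\big)+w_j\eta_j .\label{X}
\end{equation}
At $\Pi^*$, therefore, $X$ is nonincreasing along free orbits. Every bounded forward orbit has $\xi_j\to0$ and $X_j\to0$, and the only orbit bounded in both time directions is $\xi\equiv0$.

For part (i) we choose the weights so that
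\begin{gather}
\mu_0^*-b\mu_1^*-\gamma\mu_2^*=\tfrac12\pi^2(1-b^3),\label{plane}\\
\mu_0^*+\mu_1^*-\mu_2^*<0 .\label{neg}
\end{gather}
The left side of (\ref{plane}) tends to $+\infty$ as $\tau\to0$, and at $\tau=1$ it tends to $-\infty$ as $\omega\to0$. So for every small $\omega$ there is a root $\tau\in(0,1)$. At this root $u_1^*$ is bounded, $|u_2^*|>1/\omega$, and $u_0^{*2}-\gamma u_2^{*2}=O(|u_0^*|+|u_2^*|)$. Hence $u_0^{*2}/u_2^{*2}\to\gamma<1$ as $\omega\to0$. The left side of (\ref{neg}) equals $(u_0^{*2}+u_1^{*2}-u_2^{*2})/2$, so it is negative for small $\omega$. For part (ii) we require instead $\mu_0^*=\mu_1^*$. This is possible because, at fixed $\omega$, the difference $\mu_0^*-\mu_1^*$ runs from $+\infty$ to $-\infty$ as $\tau$ runs from $0$ to $\infty$.

Let $F$ be the three-step map acting on $(\xi_{-1},\xi_0)$. Its determinant is $b^3$. By (\ref{X}), its linear part at $\Pi^*$ is $\mathrm{diag}(1,b^3)$ in linear coordinates $z=(X,Y)$ with $X=X_0$. Let $U$ be a small square $|X|,|Y|\le\rho$, on which $|\xi_j|\le1$ over a period. Write $\Pi_\nu$ for $\Pi^*$ with $\nu$ added to each $\mu_j^*$.

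\textbf{(A)} \emph{For small $\nu>0$, parameters near $\Pi_\nu$, and small controls, the following hold.}

\emph{(1) An orbit of $F$ can leave $U$ only into $X<-\rho$. If it is then left free, it reaches $|\xi_j|>300$.}

\emph{(2) $U$ contains a sink $S$ and a saddle $R$. Every free orbit staying in $U$ converges to one of them, and one unstable branch of $R$ leaves $U$.}

\emph{(3) Every free orbit with $|u_j|\le K$ for all large $j$ eventually stays in $U$.}

At $\Pi^*$, Eq.~(\ref{X}) and $b^3<1$ give $F(U)\subset\{-2\rho<X<\rho,\ |Y|<\rho\}$. Free orbits starting in the compact set $\{-2\rho\le X\le-\rho,\ |Y|\le\rho\}$ cannot have $X_j\to0$, so they are unbounded and reach $|\xi_j|>300$ within a uniform time. Both facts survive small perturbations, which proves (1).

By (\ref{X}), the quadratic term of the $X$ component of $F$ is negative definite, and its derivative in $\nu$ at the origin is $\sum|w_j|>0$. Thus $\Pi^*$ is a nondegenerate saddle-node with transverse multiplier $b^3$, and the fixed points exist on the side of $\Pi_\nu$. Statement (2) is the standard local picture of this bifurcation \cite{kuznetsov}.

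For (3), let $\bar u=\limsup|u_j|$. Equation (\ref{loc}) gives $(\frac13-2|a|)\bar u^2\le4\bar u+\max|\mu_j|$, so $\bar u$ is bounded independently of $K$. If (3) failed for parameters tending to $\Pi^*$, a limit of time-shifted orbits would be a nonzero solution $\xi$ at $\Pi^*$ bounded in both directions. We have seen that there is none.

Define the \emph{barrier} $H$ as the infimum of the actions of controls that take $S$ out of $U$. At $\Pi^*$ an arbitrarily small control sends the origin to $X<0$, from where it leaves $U$. Hence $H\to0$ as $\Pi\to\Pi^*$, and for small $\nu$ nearly optimal controls are small. At fixed $\nu>0$ the sink has a trapping neighborhood that tolerates small controls and small changes of parameters. We fix $\nu$ and a small open neighborhood $\mathcal N$ of $\Pi_\nu$ on which (A) holds and
\begin{equation}
0<h_0\le H<\tfrac12 ,\label{h0}
\end{equation}
with $h_0$ independent of $K$. In case (i) we also arrange that $\mu_0+\mu_1-\mu_2<0$ on $\mathcal N$.

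The mirror cycle, with jumps $-k_j$, obeys the same equations with $a$ replaced by $-a$. In case (i) both cycles carry a sink, and the asymmetry decides which is deeper.

\textbf{(B)} \emph{Fix $\gamma$ and $K$ such that $\Pi\in\mathcal N$ at $a=0$. For small $\alpha=K^2a>0$ and all $0\le\phi\le\frac12$,}
\begin{equation}
H(-a)\le(1-\alpha)^2H(a).\label{comp}
\end{equation}

At $\Pi^*$ and $z=0$, let $E$ be the linear response of $F$ to the control $(1,1,1)$. By (\ref{X}) its $X$ component is $w_0+w_1+w_2>0$. Take a cone $\mathcal C=\{|Y|\le cX\}$ with $E$ in its interior. Matrices close to $\mathrm{diag}(1,b^3)$ map $\mathcal C$ into itself. Since $c$ depends only on $\Pi^*$, we may assume that $U$, $\nu$, $\mathcal N$ and the controls were taken small enough for the estimates that follow. By convexity of $U$, $F$ then preserves the order defined by $z-z'\in\mathcal C$.

The asymmetry enters the right side of (\ref{loc}) only through the term $\alpha[\cos(2u_j/K)-\phi]$. Let $F_t$, $0\le t\le1$, be the three-step map with $\alpha$ replaced by $(1-2t)\alpha$ and $\eta$ by $(1-t\alpha)\eta$. Then $-\alpha^{-1}\partial_tF_t$ is the linear response to the control $2\cos(2u_j/K)-2\phi+\eta_j$. This response is close to $2(1-\phi)E$, so it lies in $\mathcal C$. Consequently, for $z,z'\in U$,
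\[
z-z'\in\mathcal C\ \Longrightarrow\ F_0(z)-F_1(z')\in\mathcal C .
\]
Iterate this first with $\eta=0$ from $z=z'=S(a)$, which for small $a$ lies in the local basin of $S(-a)$. In the limit we get $S(a)-S(-a)\in\mathcal C$. Next iterate it from these two sinks, with a nearly optimal control $\eta$ that takes $S(a)$ out of $U$. The second orbit keeps the smaller or equal value of $X$, so by (A1) it leaves $U$ no later than the first. Its control is $(1-\alpha)\eta$, which proves (\ref{comp}).

We now realize $\Pi\in\mathcal N$ in the actual rotor. Write $n=k_1-k_0$ and $n'=k_2-k_1$, both odd. From (\ref{mu}),
\begin{equation}
\mu_1-\mu_0=\pi K(bn-n').\label{diff}
\end{equation}
We fix a number $M\ge40$ with $2\cdot260^2/M^2<h_0$. The integers below are chosen after $M$.

For part (i), fix coprime odd integers $0<r<s$ with $s\ge7$. Such fractions $b_0=r/s$ are dense in $(0,1)$. Build $\Pi^*$ and $\mathcal N$ at $b=b_0$, put $\gamma_0=1-b_0$, and take
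\begin{gather}
n=As+1,\qquad n'=Ar+1,\nonumber\\
k_1=\frac{r+s+(s^2-rs+r^2)A}{2(s-r)}.\label{family}
\end{gather}
The number $s^2-rs+r^2$ is coprime to $4(s-r)$. Hence $k_1$ is an even integer for all $A$ in an arithmetic progression. These $A$ are even, so $n$ and $n'$ are odd. Substitution gives $n'(k_1+k_2)-n(k_0+k_2)=1$. At $a=0$, Eq.~(\ref{mu}) then yields
\begin{equation}
n(\mu_2-\mu_1)+(k_1+k_2)(\mu_1-\mu_0)=-\pi K.\label{Q}
\end{equation}
Set $K_*=\pi(k_1-k_0n'/n)$, $K=K_*+\delta K$ and $b=n'/n+\delta b$, where
\[
K_*(\delta K+\pi k_j\,\delta b)=\mu_j^*+\nu,\qquad j=0,1 .
\]
As $A\to\infty$ we have $\delta K=O(1/n)$ and $\delta b=O(1/n^2)$, so $\mu_j\to\mu_j^*+\nu$ for $j=0,1$. Moreover $(k_1+k_2)/n\to1/\gamma_0$ and $K/n\to\pi(1+b_0+b_0^2)/2>1$. In the limit (\ref{Q}) becomes the relation (\ref{plane}), which is unchanged by adding $\nu$ to each $\mu_j^*$. Hence $\mu_2\to\mu_2^*+\nu$ as well.

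For large $A$, the pairs $(\gamma,K)$ with $K>n$ and $\Pi|_{a=0}\in\mathcal N$ therefore form a nonempty open window. Throughout it, (\ref{diff}) and (\ref{mu}) give $b=n'/n+O(1/n^2)$ and $K=K_*+O(1/n)$. The windows accumulate at $\gamma_0$ and $K=\infty$, and (\ref{v}) gives $v>K/(3\gamma)$ in them. We always take $|a|<K^{-2}$ in this case.

For part (ii), recall that by ergodicity of the Gauss map the continued fraction of almost every $b$ contains every finite block. Consider a block $(N,N,N)$ with $N$ odd. The three convergents $r/s$ that precede these partial quotients satisfy $s|bs-r|<1/N$, and the pairs $(r,s)$ occupy the three nonzero classes modulo 2. So there are coprime odd pairs with $s\to\infty$ and $s|bs-r|\to0$. Take $n=As$ and $n'=Ar$, where $A$ is now a large \emph{fixed} odd integer. Put $K_*=\pi(n+bn+bn')/2$ and define $K$ and $a$ by
\begin{align*}
K(1+a)&=\pi(k_1-bk_0)+(\mu_0^*+\nu)/K_*,\\
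K(1-a)&=\pi(bk_2-k_0)+(\mu_2^*+\nu)/K_* .
\end{align*}
Raising all $k_j$ by 2 raises $Ka$ by $2\pi\gamma$, so an even $k_1$ can be chosen with $K|a|\le\pi\gamma+o(1)$. As $s\to\infty$, $K/K_*\to1$, and (\ref{diff}) tends to zero. Since $\mu_0^*=\mu_1^*$, we obtain $\Pi\to\Pi_\nu$. The window is now the open set of $(K,a)$ with $K>n$, $|a|<4\gamma/K$ and $\Pi\in\mathcal N$. In it $K=K_*+O(1/n)$, and (\ref{v}) gives $|v-K/(3\gamma)|<5$.

In both cases $\pi(k_{j+1}-bk_j)=\epsilon_jK+O(1)$. Solving this periodic recurrence shows that $\gamma\pi k_j/K$ tends, for $j=0,1,2$, to
\[
\frac{b^2+b-1}{1+b+b^2},\quad\frac{1-b+b^2}{1+b+b^2},\quad\frac{1+b-b^2}{1+b+b^2}.
\]
Each has modulus less than one. For large $K$, every momentum $P_*$ on the orbit of $S$ thus satisfies
\begin{equation}
\gamma|P_*|\le K-31.\label{inside}
\end{equation}

These choices also leave no other way of remaining in the nonhyperbolic regions. Let $\Omega=\{|p|\le(K+5)/\gamma\}$, which is forward invariant under controls with $|\eta_j|\le1$.

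\textbf{(C)} \emph{Take $A$ large in case (i), and first $A$ and then $s$ large in case (ii). Let a free orbit start in $\Omega$ and satisfy $\mathrm{dist}(\theta_j,\pi\mathbb Z)\le M/K$ for all $j\ge1$. Then it converges to the orbit of $S$ or of $R$ or, in case (i) only, to the mirror sink or saddle.}

Let $\pi m_j'$ be the multiple of $\pi$ nearest to $\theta_j$. Put $q_j=m'_j-m'_{j-1}$ and $\epsilon_j'=(-1)^{m_j'}$. Then $q_j=O(n)$ and
\begin{equation}
q_{j+1}=bq_j+g(\pi m_j')/\pi+O(M^2/n).\label{rec}
\end{equation}
By (A2) and (A3) it suffices to show that $(q_j,\epsilon'_j)$ eventually follows the cycle $(k_j,\epsilon_j)$ or, in case (i), its mirror.

In case (i), constants may depend on $r$, $s$ and $M$. Put $\kappa=K/\pi$ and $\Phi=s^2+rs+r^2$. Since $n'/n=b_0+\gamma_0/n$, Eq.~(\ref{rec}) reads
\begin{equation}
q_{j+1}=b_0q_j+\gamma_0q_j/n+\kappa\epsilon_j'+O(1/n).\label{rec2}
\end{equation}
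Also $\kappa=k_1-b_0k_0-\gamma_0k_0/n+O(1/n)$, while (\ref{family}) gives
\[
2s^2\gamma_0k_1/n=s^2-rs+r^2+O(1/n).
\]
Using $k_0=k_1-n$, we see that $2s^2\kappa$ is within $O(1/n)$ of an integer and that $2s^2\kappa/n=\Phi+O(1/n)$. Multiplying (\ref{rec2}) by $2s^2$ shows that $2s(s-r)q_j/n$ is within $O(1/n)$ of an integer $e_j$. Multiplying it instead by $2s^2(s-r)/n$ gives
\[
se_{j+1}=re_j+(s^3-r^3)\epsilon_j' ,
\]
exactly, because both sides are integers. Since $s^3-r^3=(s-r)\Phi$, this recurrence implies $|e_j|\le\Phi$ for large $j$. The integers
\[
d_j=e_j-(s^2\epsilon'_{j+2}+rs\epsilon'_{j+1}+r^2\epsilon'_j)
\]
satisfy
\[
sd_{j+1}-rd_j=s^3(\epsilon_j'-\epsilon'_{j+3}).
\]
Thus $r^3d_j\equiv s^3d_{j+3}\equiv0$ modulo $s^3$, and $s^3$ divides $d_j$. But eventually $|d_j|\le2\Phi<6s^2<s^3$. So $d_j=0$, and the signs $\epsilon_j'$ eventually have period three.

Up to time shift and reflection, the sign word is $(+,+,-)$ or $(+,+,+)$. Two integer solutions of (\ref{rec}) with the same signs eventually coincide, because their difference is contracted by $b$ up to an error $O(1/n)$. The first word therefore gives $q_j=k_j$. The second gives $q_j=k_0+k_1+k_2$, and the orbit then obeys (\ref{loc}) with all signs positive and all $\mu_j$ equal to
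\[
\bar\mu=K[g(0)-3\gamma v]=(\mu_0+\mu_1-\mu_2)|_{a=0}+\alpha(1-\phi).
\]
For small $|a|$ this is negative, so $(Lu)_j\le\bar\mu<0$ for all large $j$. That is impossible, since the partial sums of $Lu$ telescope and $u$ is bounded.

In case (ii), let $(x,x')=(q_j-k_0,\,q_{j+1}-k_1)$ at a positive step and $(x,x')=(q_j-k_2,\,q_{j+1}-k_0)$ at a negative step. By (\ref{mu}) and (\ref{rec}), $|x|\le CAs$ and $|x'-bx|\le CM^2/(As)$, with $C$ independent of $A$ and $s$. Hence
\[
|sx'-rx|\le CM^2/A+CAs|bs-r|<1 ,
\]
so $(x,x')=t(s,r)$ for an integer $|t|\le CA$. Let $t,t'$ belong to two consecutive steps. Equating the two expressions for the jump that they share, and using that $s$ is coprime to $r$ and exceeds $(C+1)A$, we find
\[
\begin{array}{lll}
++: & tr=(t'-A)s, & (t,t')=(0,A),\\
+-: & (t-A)r=t's, & (t,t')=(A,0),\\
-+: & tr=t's, & (t,t')=(0,0),\\
--: & (t-A)r=(t'+A)s,\ & (t,t')=(A,-A).
\end{array}
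\]
A negative step with $t=-A$ has no successor. The only infinite sequence is therefore the cycle $(+,0)\to(+,A)\to(-,0)$, whose jumps are $k_0,k_1,k_2$. This proves (C).

Everywhere else, stretching gives cheap access to the basin $B$ of the orbit of $S$. Call a continuous one-parameter family of free orbits an \emph{arc}, and let $\ell_j$ be the length of the interval that $\theta_j$ sweeps along it.

\textbf{(D)} \emph{If $\ell_{j-1}<260/K\le\ell_j$ for some $j$, the arc meets $B$.}

On an interval of length $\ell\le2\pi$, the cosine varies by at least $1-\cos(\ell/2)\ge\ell^2/20$. Since $\theta_{j+1}=(1+b)\theta_j-b\theta_{j-1}+g(\theta_j)$, we have
\[
\ell_{j+1}\ge K\ell_j^2/20-10\ell_j-\ell_{j-1}
\]
while $\ell_j\le2\pi$. So the lengths at least double at each step until they reach $2\pi$. Call an arc \emph{full at time $i$ and level $P$} if $\ell_i=2\pi$ and $|p_i-P|\le4\pi$ along it. At the first $i$ with $\ell_i\ge2\pi$, some subarc is full.

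On a full arc $g(\theta_i)$ takes values at least $K-4$ and at most $4-K$. If $|P'-bP|\le K-30$, then $p_{i+1}$ covers $[P'-4\pi,P'+4\pi]$. On a subarc where it sweeps exactly this interval, $\theta_{i+1}=\theta_i+p_{i+1}$ varies by at least $6\pi$. Hence a smaller subarc is full at time $i+1$ and level $P'$. Given $P_*$ obeying (\ref{inside}), we repeat this with $P'=bP+\gamma P_*$ until $|P-P_*|\le1$, and then take $P'=P_*$. We obtain a subarc that is full at level $P_*$, at a time that we relabel $0$.

Next take a small disk in $B$ centered at $S$. Each backward step multiplies its area by $1/b$, so the diameters of its lifted preimages are unbounded. Thus some radius of the disk has $\ell_i\ge2\pi>\ell_{i+1}$ at an earlier time $i$. Shorten this radius, keeping its end at $S$, until $\ell_i=2\pi$, and relabel $i$ as $1$. This is an arc in $B$ along which $\theta_1$ sweeps a length $2\pi$ and $|p_2-P_*|\le4\pi$, where $P_*$ is a momentum of the orbit of $S$. We use this $P_*$ in the previous paragraph.

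Translate the second arc by a multiple of $2\pi$ so that $p_1:=\theta_1-\theta_0$ is within $3\pi$ of $P_*$ for every pair of points on the two arcs. A pair joins into one free orbit if
\[
p_1-bp_0=g(\theta_0),\qquad p_2-bp_1=g(\theta_1).
\]
By (\ref{inside}) both left sides have modulus at most $K-31+7\pi<K-4$. Restrict each arc to a piece joining a maximum of the cosine to a minimum. On the resulting parameter rectangle, the defect of the first equation has opposite signs on one pair of opposite sides, and that of the second on the other pair. The Poincar\'e--Miranda theorem gives a common solution, which proves (D).

Let $V(z)$ be the infimum of the actions that lead from a point $z$ to $B$. Take $a>0$ small in case (i). We claim that
\begin{equation}
\sup_\Omega V<H ,\label{gap}
\end{equation}
where $H=H(a)$ is the barrier of $S$.

Suppose first that the free orbit of $z$ has $\mathrm{dist}(\theta_j,\pi\mathbb Z)>M/K$ for some $j\ge1$. A single kick of size at most $\delta=520/(MK)$ produces an arc with $\ell_j=2\delta<260/K$ and
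\[
\ell_{j+1}\ge2K|\sin\theta_j|\sin\delta-20\delta\ge(M-20)\delta\ge260/K .
\]
By (D), $V(z)\le(K\delta)^2/2=2\cdot260^2/M^2<h_0$.

Otherwise (C) applies. Consider a small control that takes one of the sinks or saddles out of its square, and multiply it by $t\in[0,1]$. By (A1), the resulting family of orbits spreads to $\ell_j\ge260/K$. At the first time this happens we switch off the control and apply (D). So $B$ is reached with no more action than the exit required. This gives $V=0$ at the saddles and $V\le H(-a)$ at the mirror sink. Since $B$ is open, the same bounds hold for orbits converging to these points. Together with (\ref{h0}) and (\ref{comp}), this proves (\ref{gap}).

It remains to pass from (\ref{gap}) to the stationary measure. Choose $\sup_\Omega V<h_1<h_2<h_3<h_4<H$, and put $\beta=(K\sigma)^{-2}$ and $t_*=\lfloor e^{\beta h_2}\rfloor$. The $\eta_j$ are Gaussian with variance $1/\beta$. Let $G$ be an open ball about $S$ whose points can all be reached from $S$ in one period with action below $h_4-h_3$. It exists because two kicks already control both coordinates.

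By compactness of $\Omega$, finitely many controls of action below $h_1$ suffice to steer every point of $\Omega$ into $G$, and each still works after a small fixed perturbation. Let $T$ bound their lengths. For large $\beta$, the probability of entering $G$ within $T$ steps is then at least $e^{-\beta h_1}$, uniformly on $\Omega$. The probability of leaving $\Omega$ before $t_*$ is at most $2t_*e^{-\beta/2}$. By the Markov property, $G$ is missed up to time $t_*$ with probability at most
\[
(1-e^{-\beta h_1})^{\lfloor t_*/T\rfloor}+2t_*e^{-\beta/2}\longrightarrow0 .
\]

Let $D$ be the closure of the set reached from $S$, in a whole number of periods, with action at most $h_4$. It is compact, forward invariant under the free map $F$, and contained in $U$. It does not contain $R$, since otherwise $U$ could be left with action below $H$. By (A2), $D$ is attracted to $S$, uniformly by compactness. So there are $T_1$ and $c_1>0$ such that, from $D$, every control of action at most $c_1$ over $T_1$ periods ends in $G$.

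Put $T_2=T_1\lceil h_3/c_1\rceil$. An orbit that starts in $G$ and receives action at most $h_3$ over $T_2$ periods stays in $D$ at every third step. One of its blocks of $T_1$ periods has action at most $c_1$, so it also returns to $G$. Such an orbit can therefore escape from $D$ only if some $3T_2$ consecutive kicks have action above $h_3$. By the $\chi^2$ tail bound, the probability of this during a time of order $t_*$ is
\[
O(t_*\beta^{3T_2/2}e^{-\beta h_3})\longrightarrow0 .
\]

Now start the process from $\varrho_\sigma$. The stationary momentum differs from a quantity of modulus at most $(K+4)/\gamma$ by a Gaussian of variance $\sigma^2/(1-b^2)$, so $\varrho_\sigma(\Omega)\to1$. By the two estimates above, with probability tending to one the state lies in $D$ at one of the times $t_*$, $t_*+1$, $t_*+2$. Thus $\liminf\varrho_\sigma(D)\ge1/3$.

Every weak limit of $\varrho_\sigma$ is invariant under the noise-free map and gives the closed set $D$ mass at least $1/3$. The only recurrent point of $D$ is $S$. Each of the three points of its orbit therefore has mass $1/3$, and (\ref{J}) gives $J\to v$. The reflection covers $a<0$ in case (i). Taking the union of the windows with $K>K_0$ completes the proof of the theorem.

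In conclusion, a dissipative kicked rotor can rectify at one third of the largest speed allowed by friction, however small the asymmetry of its potential. The nonhyperbolic regions support two mirror sinks, every other attractor is shallower, and any small $a\ne0$ makes one of the two the deepest. With the load switched on, the rotor does work at the rate $K|a|\phi v$. The large response to weak asymmetry observed in Ref.~\cite{lopes} is thus strengthened to a proved discontinuity of the stationary current. The result has a definite range: the limit $\sigma\to0$ is taken before $a\to0$, the windows are narrow, and we give no numerical value for how large $K$ must be. It does not describe the noise-free transient average at $K\approx6.9$, and whether the discontinuity occurs at such moderate kick strengths remains open.

\begin{thebibliography}{99}
\bibitem{reimann} P. Reimann, Phys. Rep. \textbf{361}, 57 (2002).
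\bibitem{denisov} S. Denisov, S. Flach, and P. H\"anggi, Phys. Rep. \textbf{538}, 77 (2014).
\bibitem{ruelle} D. Ruelle, Commun. Math. Phys. \textbf{187}, 227 (1997).
\bibitem{wang} L. Wang, G. Benenti, G. Casati, and B. Li, Phys. Rev. Lett. \textbf{99}, 244101 (2007).
\bibitem{celestino} A. Celestino, C. Manchein, H. A. Albuquerque, and M. W. Beims, Phys. Rev. Lett. \textbf{106}, 234101 (2011); arXiv:1111.1420.
\bibitem{carlo} G. G. Carlo and M. E. Spina, arXiv:0812.0753.
\bibitem{manchein} C. Manchein, A. Celestino, and M. W. Beims, arXiv:1211.2624.
\bibitem{dasilva} R. M. da Silva, C. Manchein, and M. W. Beims, arXiv:1805.11619.
\bibitem{groeneveld} J. Groeneveld and R. Klages, arXiv:nlin/0207015.
\bibitem{dana} I. Dana and V. B. Roitberg, arXiv:1205.6187.
\bibitem{bxy} A. Blumenthal, J. Xue, and L.-S. Young, Ann. Math. \textbf{185}, 285 (2017).
\bibitem{by} A. Blumenthal and Y. Yang, arXiv:1805.09219.
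\bibitem{lopes} S. R. Lopes, J. D. Szezech Jr., R. F. Pereira, A. A. Bertolazzo, and R. L. Viana, \emph{Anomalous transport induced by nonhyperbolicity}, arXiv:1201.1500.
\bibitem{dykman} M. I. Dykman and M. A. Krivoglaz, Sov. Phys. JETP \textbf{50}, 30 (1979).
\bibitem{speer} D. Speer, R. Eichhorn, and P. Reimann, Phys. Rev. E \textbf{76}, 051110 (2007).
\bibitem{fw} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems} (Springer, 1984).
\bibitem{kifer} Y. Kifer, \emph{Random Perturbations of Dynamical Systems} (Birkh\"auser, 1988).
\bibitem{duarte} P. Duarte, Ann. Inst. H. Poincar\'e C \textbf{11}, 359 (1994).
\bibitem{aubry} S. Aubry and G. Abramovici, Physica D \textbf{43}, 199 (1990).
\bibitem{meyn} S. P. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability} (Springer, 1993).
\bibitem{kuznetsov} Yu. A. Kuznetsov, \emph{Elements of Applied Bifurcation Theory} (Springer, 2004), Chaps. 4 and 5.
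\end{thebibliography}
\end{document}
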